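\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gn}{{\cal G}_0}
\newcommand{\Gb}{\overline{\cal G}_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE $BF$-Theory and the Symmetric Sectors\\[1mm]
of Non-Abelian Gauge Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Abelian $BF$-theory is known to describe spherically symmetric
electromagnetism without magnetic charge. This equivalence is extended
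to every compact gauge group and every action of a compact connected
symmetry group on a compact manifold with boundary. All magnetic
charges are included, as are the sectors with Higgs fields. The new
ingredient is to treat the lift of the symmetry to the principal
bundle as a field. If space is the product of an orbit with a base,
the spin network quantization on adapted graphs is shown to reproduce
the quantization of the classically reduced theory, and a measure for
the Higgs field is constructed for every gauge group. The spherically
symmetric sectors with finitely many degrees of freedom are singled
out by a condition on roots. In all of them the reduced phase space
quantization, the spin network quantization on arbitrary graphs and
the quantum symmetry reduction agree, and the inner product is unique.
\end{abstract}

\section{Introduction}

In Ref.~\cite{Boj99} Bojowald identified the spherically symmetric
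sector of electromagnetism with a partial gauge fixing of Abelian
$BF$-theory \cite{Horo}. He then showed that a reduced phase space
quantization, a spin network quantization and the quantum symmetry
reduction of Ref.~\cite{BK} give the same quantum theory. As he
pointed out, the identification is tied to this one model, and
magnetic charge has to vanish unless it is coupled in by hand. The
reason is that $BF$-theory makes the connection flat, and symmetric
connections are rarely flat. The present paper removes both
restrictions.

We regard the lift of the symmetry to the principal bundle as a
dynamical field. It amounts to one adjoint scalar $W_X$ for each
symmetry generator $X$. Flatness is replaced by the symmetry condition
$\iota_XF+DW_X=0$ of Forg\'acs and Manton \cite{FM}. This condition
involves no momenta and is first class. We prove that the gauge
transformations it generates remove precisely the non-symmetric part
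of the electric field (Theorem~\ref{t:class}). The proof works for any
compact gauge group and any compact connected symmetry group, and axes
and fixed points are allowed. The action is the same in all magnetic
sectors.

The field $W$ also helps in the quantum theory. Hanusch has shown that
invariant generalized connections form, in general, a larger space
than the quantization of the classical invariant ones \cite{Han}. We
find that the constraints on holonomies and $W$ together have exactly
the reduced connections and Higgs fields as their solutions. This
leads to the equivalence of quantum theories in
Theorem~\ref{t:quant}. It requires a measure for Higgs fields subject
to Wang's linear condition. That question was postponed in
Ref.~\cite{BK} and treated for spherically symmetric
$SU(2)$-connections in Ref.~\cite{Boj04}. We construct such a measure
for all groups.

Symmetry has been imposed by constraints in other ways. Conditions on
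both the fields and their momenta are second class and need a special
treatment \cite{Engle,BEHM}. A commuting subset of such conditions is
used in Refs.~\cite{BLS,BZ}, without requiring that it yield exactly
the symmetric sector. Gauge conditions for homogeneous models are
quantized in Ref.~\cite{BMP}. The construction below is first class
and exact. We are not aware of an earlier extension of
Ref.~\cite{Boj99} to non-Abelian groups.

Our results have the following limits. Space must have a boundary, as
in Ref.~\cite{Boj99}. In the quantum theory it must be a product, as
in Ref.~\cite{BK}. If a Higgs field is present, we use only graphs
adapted to the symmetry, we do not claim that the inner product is
unique, and we do not construct a quantum Hamiltonian.

Section~2 contains the classical equivalence and determines the
sectors with finitely many degrees of freedom. Section~3 develops the
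spin network quantization. Section~4 compares both with the quantum
symmetry reduction. The appendices recall the classification of
invariant connections and construct the measure.

\section{{\boldmath$BF$}-Theory}

Let $G\subset U(d)$ be a compact Lie group with Lie algebra $\g$. Let
$S$ be a compact connected Lie group with Lie algebra $\s$, acting
smoothly on a compact connected manifold $\Sigma$ with non-empty
boundary. Both Lie algebras carry invariant inner products, and $X_i$
is an orthonormal basis of $\s$. Repeated indices are summed. We fix a
principal $G$-bundle $P$ over $\Sigma$ and a lift of the $S$-action to
$P|_{\partial\Sigma}$, which we call the {\em boundary action}. The
coupling constant and $\hbar$ are set to one.

\subsection{Action and Constraints}

The configuration variables are a connection $\omega$ on $P$, with
curvature $F$ and covariant derivative $D$, and a {\em lift} $\tau$.
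By this we mean a linear map $X\mapsto\hat X$ from $\s$ to the
$G$-invariant vector fields on $P$, such that $\hat X$ projects to the
vector field generated by $X$. No bracket relations are assumed. Two
lifts differ by sections $w_i$ of $\ad P$. We write $L_i$ for the Lie
derivative along $\hat X_i$ and put $W_X:=\omega(\hat X)$,
$W_i:=W_{X_i}$. Cartan's formula gives
\begin{equation}\label{K}
 K_i:=L_i\omega=\iota_{X_i}F+DW_i .
\end{equation}

On $\Sigma\times\R$ the lift may depend on time. With
$\ad P$-valued densities $\epsilon^a$, $\pi^i$ and $\xi^{ia}$ we take
the action
\begin{equation}\label{action}
 I_{BF}=\int\md t\int_\Sigma\left(\ip{\epsilon^a}{F_{0a}}
 +\ip{\pi^i}{K_{i0}}-\ip{\xi^{ia}}{K_{ia}}\right).
\end{equation}
In four dimensions $\epsilon$ is a two-form, and $\pi^i$ and $\xi^i$
combine to three-forms $C^i$. Then
$I_{BF}=\int(\langle B\wedge F\rangle+\langle C^i\wedge DW_i\rangle)$
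with $B=\epsilon+\iota_{X_i}C^i$. This is the $BF$-action coupled to
adjoint scalars, with the time components of $B$ tied to the
multipliers $C^i$.

Since $F_{0a}=\dot\omega_a-D_a\omega_0$ and
$K_{i0}=\dot\tau_i+L_i\omega_0$, the Liouville form is
\[
 \Theta=\int_\Sigma\left(\ip{\epsilon^a}{\delta\omega_a}
 +\ip{\pi^i}{\delta\tau_i}\right),
\]
and the Hamiltonian is $J[\omega_0]+{\cal F}[\xi]$, where
\begin{equation}
 J[u]:=\int_\Sigma\left(\ip{\epsilon^a}{D_au}-\ip{\pi^i}{L_iu}\right),
 \qquad
 {\cal F}[\xi]:=\int_\Sigma\ip{\xi^{ia}}{K_{ia}} .
\end{equation}
The constraints are the curvature constraint $K_i\approx0$ and the
Gau\ss\ constraint
\[
 \Gamma:=D_a\epsilon^a-L_i\pi^i\approx0 .
\]

\subsection{Surface Terms and Boundary Degrees of Freedom}

Our only boundary condition on the canonical variables is that $\tau$
generates the boundary action over $\partial\Sigma$. A variation
$(a,w)$ of $(\omega,\tau)$ then has $w|_{\partial\Sigma}=0$, and
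\begin{equation}\label{lin}
 \delta K_i=L_ia+Dw_i .
\end{equation}
The symmetry vector fields are tangent to the boundary, so neither
term produces a surface integral. Thus ${\cal F}[\xi]$ is
differentiable for unrestricted $\xi$. It leaves $\omega$ and $\tau$
fixed and generates the {\em shifts}
\begin{equation}\label{shift}
 \epsilon^a\mapsto\epsilon^a+L_i\xi^{ia},\qquad
 \pi^i\mapsto\pi^i+D_a\xi^{ia}.
\end{equation}

For $u|_{\partial\Sigma}=0$ we have $J[u]=-\int\ip{u}{\Gamma}$. These
functions generate the gauge transformations $\delta\omega=Du$,
$\delta\tau_i=-L_iu$. We denote by $\Gn$ the group of all gauge
transformations that are trivial over $\partial\Sigma$. The
constraints are first class, because the ${\cal F}[\xi]$ contain no
momenta and because $K_i$ and $\Gamma$ are gauge covariant. If the
boundary value of $u$ is $S$-invariant, $J[u]$ still preserves the
boundary condition and is an observable. On the constraint surface it
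is the electric charge $\int_{\partial\Sigma}\ip{u}{\epsilon^a}n_a$.

\begin{lemma}\label{l:lift}
The constraint $K_i=0$ holds if and only if $\tau$ generates an action
of $S$ on $P$ that extends the boundary action and preserves $\omega$.
\end{lemma}
\begin{proof}
Suppose $K_i=0$. Every $s\in S$ is of the form $\exp X$. The time-one
flow $\hat s$ of $\hat X$ is a bundle automorphism that covers $s$,
preserves $\omega$ and agrees with the boundary action of $s$. These
three properties determine $\hat s$, since it commutes with parallel
transport and every point can be joined to the boundary. Hence
$\hat s$ does not depend on $X$, and $s\mapsto\hat s$ is a
homomorphism. It is smooth near the identity, and so everywhere. The
converse follows from Eq.~(\ref{K}).
\end{proof}

At a point with $K_i=0$ we can therefore average $\ad P$-valued tensor
fields, $\overline T:=\int_S\md s\,\hat s^*T$, using the normalized Haar
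measure. Let $\kappa\in L^1(S)$ be a Green's function of the
bi-invariant Laplacian, $\Delta\kappa=\delta-1$. It is a class
function. The operator
$\Delta^{-1}T:=\int_S\md s\,\kappa(s)\,\hat s^*T$ preserves smoothness
and commutes with $L_i$ and $D$, and
\begin{equation}\label{green}
 L_iL_i\Delta^{-1}T=T-\overline T .
\end{equation}

The next lemma generalizes Lemma~1 of Ref.~\cite{Boj99}. Its
hypothesis on $\Gamma$ is necessary, because shifts do not change
$\Gamma$ when $K_i=0$.

\begin{lemma}\label{l:rep}
Let $K_i=0$ and $\Gamma=\overline\Gamma$. Then the class of
$(\epsilon,\pi)$ under shifts contains exactly one pair with $\pi=0$
and invariant $\epsilon$. This pair is $(\overline\epsilon,0)$.
\end{lemma}
\begin{proof}
The average of $L_i\xi^{ia}$ vanishes. So $\overline\epsilon$ is
constant on the class, which proves uniqueness.

For existence choose any metric $q$ on $\Sigma$ and solve the
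Dirichlet problems
\[
 D_a(\sqrt q\,q^{ab}D_b\psi^i)=-\pi^i,\qquad
 \psi^i|_{\partial\Sigma}=0 .
\]
The operator is elliptic and self-adjoint. Its kernel consists of
parallel sections vanishing on the boundary and is therefore zero. So
there are smooth solutions, and the shift by
$\xi^{ia}=\sqrt q\,q^{ab}D_b\psi^i$ achieves $\pi=0$.

Now $D_a\epsilon^a=\Gamma$ is invariant. We shift again, by
$\xi^{ia}=-L_i\Delta^{-1}\epsilon^a$. Since
$D_a\xi^{ia}=-\Delta^{-1}L_i\Gamma=0$, the condition $\pi=0$ is
preserved. By Eq.~(\ref{green}), $\epsilon$ becomes
$\overline\epsilon$.
\end{proof}

It remains to see that the lift adds no continuous degrees of freedom.
This is an instance of the rigidity of compact group actions
\cite{PS}.

\begin{lemma}\label{l:rigid}
Let $K_i=0$, $L_ia+Dw_i=0$ and $w|_{\partial\Sigma}=0$. Then
$u:=-\Delta^{-1}L_jw_j$ vanishes on the boundary, and
$a=\overline a+Du$, $w_i=-L_iu$.
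\end{lemma}
\begin{proof}
The first claim holds because $S$ preserves the boundary. By
Eq.~(\ref{green}), $a-\overline a=\Delta^{-1}L_jL_ja=Du$. Consequently
$D(w_i+L_iu)=-L_ia+L_i(a-\overline a)=0$. A parallel section that
vanishes on the boundary is zero.
\end{proof}

For a lift $\tau$ that generates an $S$-action, the {\em symmetric
sector} ${\cal P}_\tau$ is the space of invariant pairs
$(\omega,\epsilon)$. It carries the Liouville form
$\int\ip{\epsilon^a}{\delta\omega_a}$, the constraint
$D_a\epsilon^a\approx0$, and the action of the stabilizer $\Gn^\tau$
of $\tau$. Choose one such $\tau$ in each $\Gn$-orbit, and embed the
corresponding sectors in the phase space of Eq.~(\ref{action}) by
putting $\pi=0$.

\begin{theo}\label{t:class}
The symmetric sectors are a partial gauge fixing of the theory
(\ref{action}). Each orbit of the shifts and of $\Gn$ in the surface
$K_i=0$, $\Gamma=\overline\Gamma$ meets exactly one ${\cal P}_\tau$,
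and meets it in exactly one orbit of $\Gn^\tau$. The remaining
constraint is the Gau\ss\ constraint of that sector.

The reduced phase space of (\ref{action}) is the disjoint union of the
reduced phase spaces of the ${\cal P}_\tau$, with the same symplectic
structure and the same electric charges.
\end{theo}
\begin{proof}
By Lemma~\ref{l:lift}, an element of $\Gn$ turns the lift into one of
the chosen representatives and makes $\omega$ invariant under it. By
Lemma~\ref{l:rep}, a shift then takes the point into ${\cal P}_\tau$.
The triple $(\omega,\tau,\overline\epsilon)$ is unchanged by shifts
and is covariant under $\Gn$. Two points obtained from one orbit are
therefore related by an element of $\Gn$. They have the same $\tau$ by
the choice of representatives, so this element lies in $\Gn^\tau$. For
$\pi=0$ we have $\Gamma=D_a\epsilon^a$. This proves the first part and
gives a bijection of the reduced spaces.

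Now take a smooth curve in the full constraint surface. By
Eq.~(\ref{lin}), Lemma~\ref{l:rigid} applies to its velocity and gives
a smooth family $u_t$. Integrating $u_t$, which is an ordinary
differential equation in each fibre, we obtain a curve in $\Gn$ that
makes $\tau$ constant. Thus no smooth curve leaves its sector, and the
projected curve in ${\cal P}_\tau$ has velocity $\overline a$ up to
that gauge transformation. On the velocity of the original curve,
\[
 \Theta=\int_\Sigma\ip{\epsilon^b}{\overline a_b}+J[u]
 =\int_\Sigma\ip{\overline\epsilon^{\,b}}{\overline a_b},
\]
since $J[u]$ vanishes on the constraint surface. Hence $\Theta$ is the
pull-back of the Liouville form of the sector. Finally, the charges
pair $\epsilon$ with an invariant field, so they depend only on
$\overline\epsilon$.
\end{proof}

Every $S$-symmetric bundle over $\Sigma$ occurs in this way, for its
own boundary action. For $G=U(1)$, $\Sigma=[0,1]\times S^2$ and the
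trivial boundary action, Appendix~\ref{a:class} shows that $K_i=0$ is
equivalent to $F=0$ and $W=0$. This is the constraint surface of
Ref.~\cite{Boj99}.

Dynamics can be added. Given an invariant metric,
\begin{equation}\label{ham}
 H=\frac12\int_\Sigma\left(|\overline\epsilon|^2+|F|^2\right)
\end{equation}
is an observable, and on ${\cal P}_\tau$ it is the Yang--Mills
Hamiltonian. Since averaging is an orthogonal projection, $H$ is also
the least Yang--Mills energy in the gauge class. Any other gauge
invariant function of $(\omega,\epsilon)$ gives an observable by the
same substitution $\epsilon\mapsto\overline\epsilon$.

\subsection{Reduction and Quantization}

From now on $\Sigma=N\times O$, where $O=S/S_o$ is an orbit with base
point $o$ and $N$ is a compact connected analytic manifold with
non-empty boundary. As recalled in Appendix~\ref{a:class}, a sector
carries a homomorphism $\lambda\colon S_o\to G$, which is its magnetic
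charge. Its fields are a connection on $N$ for the centralizer $Z$ of
$\lambda(S_o)$, and a Higgs field $\phi$ with values in the vector
space $V$ of Eq.~(\ref{V}).

\begin{theo}\label{t:finite}
Let $N=[0,1]$, let $Z$ be connected, and let the boundary action be
that of a sector with charge $\lambda$. The reduced phase space of
(\ref{action}) is finite-dimensional if and only if $V=0$. In that
case it is $T^*Z$.
\end{theo}
\begin{proof}
Two lifts with this boundary action have reduced bundles $Q$ and $Q'$
with the same fibres over $0$ and $1$. Since $Z$ is connected, the
identity of these fibres extends to an isomorphism $Q\to Q'$. This
induces an element of $\Gn$ relating the lifts. So there is only one
sector.

If $V\neq0$, the gauge invariant numbers $|\phi_x|^2$ can be
prescribed at arbitrarily many points $x$, and $\epsilon=0$ solves the
Gau\ss\ constraint. The reduced space is then infinite-dimensional.

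If $V=0$, the fields are the reduced connection $A(x)\,\md x$ and the
flux $p(x)$ through the orbits, subject to $p'+[A,p]=0$. This is
two-dimensional Yang--Mills theory (cf.\ Ref.~\cite{Rajeev}). Define
$h(x)$ by $h'=-Ah$ and $h(0)=1$. Then $p(x)=\Ad_{h(x)}p(0)$, and the
gauge orbits are labeled by $h:=h(1)\in Z$ and $p(0)$. Variation of
constants gives
$\int\md x\,\ip{p}{\delta A}=-\ip{p(0)}{h^{-1}\delta h}$, the Liouville
form of $T^*Z$.
\end{proof}

For $V=0$ the reduced phase space quantization is thus $L^2(Z)$.
Functions of $h$ act by multiplication, and the charges $p(1)$ and
$p(0)$ generate left and right translations.

For spherical symmetry take $S=SU(2)$ with $[X_1,X_2]=X_3$ and cyclic,
and let $G$ be connected. Then $\lambda(\exp tX_3)=\exp tk$, where $k$
is any element of $\g$ with $\exp4\pi k=1$. This is the quantization
condition of Ref.~\cite{GNO}. The group $Z$ centralizes a torus and is
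therefore connected. With $v:=\phi(X_1)-i\phi(X_2)$, Eq.~(\ref{V})
reads $[k,v]=iv$. Hence
\begin{equation}\label{root}
 V=0\quad\Longleftrightarrow\quad
 \alpha(k)\neq i\ \mbox{ for all roots }\alpha .
\end{equation}
This holds for every Dirac charge of $U(1)$. For $SU(n)$ and
$k=\frac i2\,{\rm diag}(k_1,\dots,k_n)$ it holds if and only if no two
of the integers $k_j$ differ by $2$. It fails for $G=SU(2)$ and
$k=X_3$, the sector of spherically symmetric gravity in Ashtekar
variables. That sector is covered by Theorem~\ref{t:class} and by the
next section.

\section{Spin Network Quantization of {\boldmath$BF$}-Theory}

We fix a sector and use the frames and the cocycle $\rho$ of
Appendix~\ref{a:class}. Following Ref.~\cite{Boj04}, we use edges
adapted to the symmetry. These are the {\em horizontal edges}
$c\times\{y\}$, where $c$ is a piecewise analytic path in $N$, and the
{\em arcs}
\[
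 e_{X,p}(t):=\exp(tX)\,p,\qquad 0\le t\le1 .
\]

A {\em generalized configuration} is a pair $(U,W)$. Here $U$ assigns
an element of $G$ to each finite composition of such edges. It
satisfies $U(e'e)=U(e')U(e)$ and is insensitive to reparametrization
and retracing. Since horizontal edges and arcs do not overlap, $U$ can
be prescribed independently on each slice $N\times\{y\}$ and on each
orbit. The field $W$ assigns a linear map $X\mapsto W_X(p)$ from $\s$
to $\g$ to each point $p$, with no continuity in $p$.

The algebra $\A$ of cylindrical functions is the $C^*$-algebra
generated by the matrix entries of all $U(e)$ and of all
\begin{equation}\label{point}
 \exp(b+W_X(p)),\qquad b\in\g,\ X\in\s,\ p\in\Sigma .
\end{equation}
For $b=0$ these are the point holonomies of Ref.~\cite{Thie}. The
constants $b$ make $\A$ stable under translations of $W$. As usual,
generalized fields do not distinguish the topological types of a
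bundle.

\subsection{Gau\ss\ Constraint}

The group $\Gb$ consists of all maps $g\colon\Sigma\to G$ that equal
$1$ on the boundary. It acts by $U(e)\mapsto g(e(1))U(e)g(e(0))^{-1}$
and $W(p)\mapsto\Ad_{g(p)}W(p)$. The Gau\ss\ constraint is solved by
the invariant subalgebra $\A^\inv$.

For each $x\in N$ choose a path $\gamma_x$ from $x$ to $\partial N$,
constant if $x\in\partial N$. Let $\delta(U,W)$ be the transform of
$(U,W)$ by $g(x,y)=U(\gamma_x\times\{y\})$. In $\delta(U,W)$ all the
edges $\gamma_x\times\{y\}$ have trivial holonomy. The map $\delta$ is
constant on $\Gb$-orbits. By Lemma~\ref{l:shift} of
Appendix~\ref{a:mean}, $f\circ\delta$ belongs to $\A$ whenever $f$
does. Therefore $f\mapsto f\circ\delta$ projects $\A$ onto $\A^\inv$.

\subsection{Curvature and Boundary Constraints}

To exponentiate the curvature constraint we define
\begin{equation}\label{R}
 R(X,p):=U(e_{X,p})\exp W_X(p).
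\end{equation}
For smooth fields with $K_i=0$ this is the matrix of the time-one flow
of $\hat X$ at $p$. Indeed, $\omega(\hat X)$ is constant along a flow
line, so the flow line becomes horizontal after right multiplication
by $\exp(-tW_X(p))$. The flow commutes with parallel transport, and
over $\partial\Sigma$ it is the boundary action. With $s=\exp X$ this
gives
\begin{align}
 U(se)\,R(X,e(0))&=R(X,e(1))\,U(e)&&\mbox{for all edges }e,\label{C1}\\
 R(X,(x,y))&=\rho(s,y)&&\mbox{for }x\in\partial N.\label{C2}
\end{align}

Conversely, let smooth fields satisfy these equations for all $X$. The
automorphisms $R(tX,\cdot)$ then preserve $\omega$, because the
tangents of the edges span $T\Sigma$. Their derivative at $t=0$ is
$\hat X$. So $K_i=0$, and Eq.~(\ref{C2}) is the boundary condition. We
therefore impose Eqs.~(\ref{C1}) and (\ref{C2}) on generalized
configurations, and denote the set of solutions by ${\cal S}$.

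A {\em reduced configuration} is a pair $(h,\phi)$, where $h$ is a
generalized $Z$-connection on $N$ and $\phi\colon N\to V$ is an
arbitrary function. It determines a generalized configuration
$r(h,\phi)$ by
\begin{equation}\label{r}
\begin{split}
 U(c\times\{y\})&=h(c),\\
 W_X(x,y)&=(\Lambda+\phi_x)(\Ad_{\sigma_y}^{-1}X),\\
 U(e_{X,(x,y)})&=\rho(\exp X,y)\exp(-W_X(x,y)).
\end{split}
\end{equation}
This is well defined: on each orbit the last line gives the holonomies
of the smooth invariant connection with Higgs field $\phi_x$.

\begin{lemma}\label{l:sol}
The set ${\cal S}$ consists exactly of the $\Gb$-transforms of the
configurations $r(h,\phi)$. Two of these configurations are related by
$\Gb$ if and only if the pairs $(h,\phi)$ are related by a gauge
transformation $z\colon N\to Z$ with $z|_{\partial N}=1$.
\end{lemma}
\begin{proof}
For $r(h,\phi)$ we have $R=\rho$. Eq.~(\ref{C1}) holds for arcs
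because the connection on each orbit is invariant. It holds for
horizontal edges because $\rho$ commutes with $Z$. The constraints are
gauge covariant, so all transforms of $r(h,\phi)$ are solutions.

Conversely, take a solution and apply $\delta$. Eq.~(\ref{C1}) for
$e=\gamma_x\times\{y\}$, together with Eq.~(\ref{C2}), gives
$R(X,(x,y))=\rho(\exp X,y)$ at all points. This is the last line of
Eq.~(\ref{r}).

For a general horizontal edge, Eq.~(\ref{C1}) now reads
\[
 U(c\times\{sy\})=\rho(s,y)\,U(c\times\{y\})\,\rho(s,y)^{-1},
 \qquad s\in S .
\]
Put $y=o$. The choice $s\in S_o$ shows that $h(c):=U(c\times\{o\})$
lies in $Z$. The choice $s=\sigma_{y'}$ gives $U(c\times\{y'\})=h(c)$.

For an arc we have $se_{Y,p}=e_{\Ad_sY,sp}$. Let $p=(x,y)$. We insert
the last line of Eq.~(\ref{r}) in Eq.~(\ref{C1}) and cancel the factor
$\rho(s\exp(Y)s^{-1},sy)$ by the cocycle identity. This leaves
\[
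 \exp(-W_{\Ad_sY}(sp))=\rho(s,y)\exp(-W_Y(p))\,\rho(s,y)^{-1}.
\]
Since $W$ is linear in $Y$, we may replace $Y$ by $tY$ and
differentiate at $t=0$:
\begin{equation}\label{Wequi}
 W_{\Ad_sY}(sp)=\Ad_{\rho(s,y)}W_Y(p).
\end{equation}
If $Y$ lies in the Lie algebra of $S_o$, the arc $e_{tY,(x,o)}$ is
constant. Then $\exp tW_Y(x,o)=\lambda(\exp tY)$ for all $t$, and so
$W_Y(x,o)=\Lambda(Y)$. Together with Eq.~(\ref{Wequi}) for $s\in S_o$,
this shows that $\phi_x:=W(x,o)-\Lambda$ lies in $V$. For
$s=\sigma_y$ and $p=(x,o)$, Eq.~(\ref{Wequi}) gives the second line of
Eq.~(\ref{r}).

Finally, a gauge transformation between two configurations of the form
(\ref{r}) preserves $R=\rho$. It therefore satisfies
$g(x,sy)=\rho(s,y)g(x,y)\rho(s,y)^{-1}$. The argument used for
horizontal edges shows that $g(x,y)=z(x)\in Z$. Conversely, such a $g$
acts on Eq.~(\ref{r}) as the reduced gauge transformation $z$.
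\end{proof}

The field $W$ is essential for this lemma. As an example of the effect
found in Ref.~\cite{Han}, take $G=U(1)$ and $O=S^2$. To an arc that
runs counterclockwise through the angle $t$ on a circle of angular
radius $\vartheta<\pi/2$, assign the holonomy $\exp(itf(\vartheta))$.
Assign $1$ to great circles and horizontal edges. This generalized
connection is rotation invariant for every function $f$, although the
uncharged classical sector has no angular degrees of freedom. By
Lemma~\ref{l:sol}, it extends to a solution in that sector only for
$f=0$.

\subsection{Rigging Map}

Symmetric states are defined in Ref.~\cite{BK} by their support. In
the same way, we say that a functional on $\A^\inv$ {\em solves the
constraints} if it annihilates the ideal ${\cal J}$ of functions
vanishing on ${\cal S}$. Configurations with infinite $W$, which occur
in the spectrum of $\A$, are thereby admitted only as limits of
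solutions. A {\em rigging map} \cite{ALMMT} is an antilinear map
$\eta$ from $\A^\inv$ to such functionals, for which $\eta(f)(f')$ is
a positive Hermitian form and which intertwines the observables. The
physical Hilbert space is the completion of $\A^\inv$ in this form,
modulo null vectors.

The classically reduced theory is quantized as follows. Its algebra
$\A_\lambda$ is generated by the entries of $h(c)$ and of
$\exp(b+\phi_x(X))$. Let $\mu_{AL}$ be the Ashtekar--Lewandowski
measure for $Z$ on $N$ \cite{ALMMT}. Let $\nu$ be the product over
$x\in N$ of the standard Gaussian measures on $V$. We put
\begin{equation}\label{m}
 m(f):=\lim_{t\to\infty}\int\md\mu_{AL}(h)\int\md\nu(\phi)\,f(h,t\phi),
 \qquad f\in\A_\lambda .
\end{equation}
By Lemma~\ref{l:mean} of Appendix~\ref{a:mean}, the limit exists and
is invariant under gauge transformations, diffeomorphisms, the
transformations generated by fluxes, and translations of $\phi$. All
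of these act unitarily on the Hilbert space ${\cal H}_\lambda$
obtained from $\A_\lambda$ with the inner product
$m(\overline ff')$. Let $\A_\lambda^\inv$ and ${\cal H}_\lambda^\inv$
be the subspaces invariant under the gauge transformations that are
trivial on $\partial N$.

\begin{theo}\label{t:quant}
For all $G$, $S$ and $\lambda$, the pull-back $r^*$ induces an
isomorphism
\[
 \A^\inv/{\cal J}\;\cong\;\A_\lambda^\inv .
\]
In particular, the states solving the constraints correspond
bijectively to the states of the reduced algebra $\A_\lambda^\inv$.
The formula
\begin{equation}\label{eta}
 \eta(f)(f'):=m\big(\overline{r^*f}\;r^*f'\big)
\end{equation}
defines a rigging map. The map $f\mapsto r^*f$ extends to a unitary
from its physical Hilbert space onto ${\cal H}_\lambda^\inv$, which
intertwines the multiplication operators and the boundary charges.
\end{theo}
\begin{proof}
By Eq.~(\ref{r}), $r^*$ maps the generators of $\A$ into $\A_\lambda$.
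All generators of $\A_\lambda$ are obtained by using edges and points
in $N\times\{o\}$. A homomorphism of $C^*$-algebras has closed range,
so $r^*\A=\A_\lambda$. By Lemma~\ref{l:sol}, $r^*$ maps $\A^\inv$ into
$\A^\inv_\lambda$, and its kernel there is ${\cal J}$.

For surjectivity write $f_\lambda\in\A_\lambda^\inv$ as $r^*f$ with
$f\in\A$. On $r(h,\phi)$ the map $\delta$ acts as the reduced gauge
transformation $z(x)=h(\gamma_x)$. Hence
$r^*(f\circ\delta)=f_\lambda$, and $f\circ\delta\in\A^\inv$. This
proves the isomorphism.

The form (\ref{eta}) is Hermitian and positive, and it vanishes if
$f'\in{\cal J}$. It satisfies $\eta(f_0f)(f')=\eta(f)(\overline{f_0}f')$
for $f_0\in\A^\inv$. A boundary charge generates gauge transformations
of $(U,W)$ whose boundary values are of the form $z(x)\in Z$. These
preserve ${\cal S}$. Under $r$ they become the reduced gauge
transformations with the same boundary values, which preserve $m$.
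Both kinds of observables are therefore intertwined.

By construction, $r^*$ is an isometry from the physical Hilbert space
onto the closure of $\A^\inv_\lambda$. The compact group
$Z^{N\setminus\partial N}$ acts on $\A_\lambda$ continuously in the
norm, by Eqs.~(\ref{conj}) and (\ref{lip}). Its Haar average thus maps
$\A_\lambda$ into $\A^\inv_\lambda$. On ${\cal H}_\lambda$ the average
is the orthogonal projection onto ${\cal H}^\inv_\lambda$. So
$\A^\inv_\lambda$ is dense in ${\cal H}^\inv_\lambda$.
\end{proof}

The other momenta are carried along by the isomorphism. An observable
linear in $\overline\epsilon$ moves $\omega$ by an invariant one-form
at fixed $\tau$, and so it acts on $\A^\inv/{\cal J}$ as the
corresponding momentum of the reduced theory. For example, the Higgs
momenta transported to the boundary generate
\[
 \phi_x\mapsto\phi_x+\Ad_{h(\gamma_x)}^{-1}v_x,\qquad v\colon N\to V .
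\]
These maps commute with the gauge transformations that are trivial on
$\partial N$. They preserve $\A_\lambda$ and $m$ by
Lemmas~\ref{l:shift} and~\ref{l:mean}. By Eq.~(\ref{lip}) they form
strongly continuous unitary groups, so the momenta are self-adjoint.

\section{Quantum Symmetry Reduction}

Bojowald and Kastrup associate with a reduced cylindrical function
$\chi$ the symmetric state
\begin{equation}\label{BK}
 f\mapsto\int\md\mu\;\overline\chi\;r^*f
\end{equation}
(Eq.~(13) of Ref.~\cite{BK}). For $V=0$ the measure $\mu$ is
$\mu_{AL}$, which is then equal to $m$. For $V\neq0$ the state $m$
supplies a meaning for the integral. In either case $\eta(f)$ is the
symmetric state of $\chi=r^*f$, and by Theorem~\ref{t:quant} every
$\chi\in\A_\lambda^\inv$ occurs.

In the sectors with finitely many degrees of freedom the restriction
to adapted edges can be dropped. Let $N=[0,1]$ and $V=0$, and let
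$e(t)=(x(t),y(t))$ be any piecewise analytic path. Define $s(t)\in S$
by $s(0)=1$, $s(t)y(0)=y(t)$, and the condition that $\dot ss^{-1}$ be
orthogonal to the isotropy algebra of $y(t)$. Write $s(1)=\exp X$, and
let $e'$ be the horizontal edge from $e(0)$ to $(x(1),y(0))$. On the
classical constraint surface,
\begin{equation}\label{C3}
 U(e)=R(X,e'(1))\,U(e').
\end{equation}
To see this, let $q(t)$ be a horizontal lift of $(x(t),y(0))$. The
curve $\hat s(t)q(t)$ lies over $e$. The value of $\omega$ on its
velocity is $W_{\dot ss^{-1}}$, which vanishes by Eq.~(\ref{V}) and
$V=0$. So this curve is horizontal, and Eq.~(\ref{C3}) follows. We
enlarge $\A$ by the holonomies of all these paths and impose
Eq.~(\ref{C3}) as the curvature constraint for them. For $G=U(1)$ and
$\lambda=1$ the solutions are the pure gauge connections of
Ref.~\cite{Boj99}.

\begin{theo}\label{t:three}
Let $N=[0,1]$, let $Z$ be connected and let $V=0$. This includes all
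spherically symmetric sectors of connected groups that satisfy
Eq.~(\ref{root}). Then the reduced phase space quantization, the spin
network quantization on all piecewise analytic graphs and the quantum
symmetry reduction all give $L^2(Z)$, with the same holonomy and
charge operators. Every rigging map that intertwines the
multiplication operators and the boundary charges is a multiple of
$\eta$.
\end{theo}
\begin{proof}
For $r(h)$, Eq.~(\ref{C3}) gives $U(e)=\rho(s(1),y(0))\,h(e')$, where
$h(e')$ refers to the projection of $e'$ to $N$. This expression is
multiplicative in $e$, because $\rho$ is a cocycle commuting with $Z$.
It agrees with Eq.~(\ref{r}) on adapted edges, by the classical
computation above. So each solution on the adapted edges extends
uniquely to all paths, and the new holonomies pull back into
$\A_\lambda$. The proof of Theorem~\ref{t:quant} now applies
unchanged.

The only gauge invariant of $h$ is the total holonomy $h([0,1])$.
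Therefore $\A_\lambda^\inv=C(Z)$, and $m$ is the Haar measure. The
gauge transformations that equal $z$ on one boundary orbit act on $Z$
by left or right translation. This is the representation found after
Theorem~\ref{t:finite}, and by Eq.~(\ref{BK}) it is also that of the
quantum symmetry reduction.

Let $\eta'$ be another rigging map. Since it intertwines
multiplications, $\eta'(f)(f')=\eta'(1)(\overline ff')$. The
functional $\eta'(1)$ is positive and annihilates ${\cal J}$, so it is
a measure on $Z$. The boundary transformations fix the function $1$
and are intertwined, so this measure is invariant under translations.
It is therefore a multiple of the Haar measure.
\end{proof}

In these sectors the agreement extends to the dynamics. Consider the
Euclidean shell $r_0\le r\le r_1$. The electric field has magnitude
$|p|/4\pi r^2$ and the magnetic field has magnitude $|k|/r^2$, so
Eq.~(\ref{ham}) becomes
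\[
 H=\frac1{8\pi}\left(\frac1{r_0}-\frac1{r_1}\right)
 \left(|p|^2+16\pi^2|k|^2\right).
\]
It depends only on the boundary charge and is thus the same operator
in all three quantizations. By the Peter--Weyl theorem, each
irreducible representation $\varrho$ of $Z$ contributes
$(\dim\varrho)^2$ eigenstates, on which $|p|^2$ is the quadratic
Casimir of $\varrho$. For $G=U(1)$ and $k=0$ these are the integer
charge states of Ref.~\cite{Boj99}. In general they are dyons, whose
electric charge is a representation of the centralizer of their
magnetic charge.

\section*{Appendices}

\appendix
\numberwithin{equation}{section}

\section{Classical Reduction}\label{a:class}

We use the following classification \cite{Wang,Brod}, stated as
Theorems~2.1 and~2.2 in Ref.~\cite{BK}. A principal $G$-bundle over
$N\times O$ with a lift of the $S$-action is determined by a
homomorphism $\lambda\colon S_o\to G$, up to conjugation, and by a
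principal $Z$-bundle $Q$ over $N$. It is isomorphic to
$Q\times_Z(S\times_\lambda G)$. Here $Q$ consists of the points over
$N\times\{o\}$ on which $S_o$ acts through $\lambda$.

Let $\Lambda\colon\s\to\g$ be the orthogonal projection onto the Lie
algebra $\s_o$ of $S_o$, followed by $\md\lambda$. Invariant
connections correspond bijectively to pairs of a connection on $Q$ and
a section $\phi$ of $Q\times_ZV$, where
\begin{equation}\label{V}
\begin{split}
 V&:=\{\phi\in{\rm Hom}(\s,\g):\ \phi|_{\s_o}=0,\
 \phi\circ\Ad_s=\Ad_{\lambda(s)}\circ\phi\ \mbox{ for }s\in S_o\},\\
 W(x,o)&=\Lambda+\phi_x .
\end{split}
\end{equation}
Invariant electric fields are the dual variables. For $G=U(1)$,
$O=S^2$, $N=[0,1]$ and $\lambda=1$ we have $V=0$ and $\Lambda=0$, so
that $W=0$ and $F=0$. Conversely, these two equations imply $K_i=0$.

To write generalized fields as matrices, choose a point $q_x$ in each
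fibre of $Q$, and elements $\sigma_y\in S$ with $\sigma_yo=y$ and
$\sigma_o=1$. No continuity is needed. In the frames
$[q_x,[\sigma_y,1]]$, the element $s$ acts from $(x,y)$ to $(x,sy)$ by
the matrix
\begin{equation}
 \rho(s,y):=\lambda(\sigma_{sy}^{-1}s\,\sigma_y).
\end{equation}
It commutes with $Z$ and satisfies the cocycle identity
$\rho(s's,y)=\rho(s',sy)\rho(s,y)$. Moreover, $\rho(\sigma_y,o)=1$,
and $\rho(s,o)=\lambda(s)$ for $s\in S_o$. In these frames a smooth
invariant connection has the form (\ref{r}).

\section{Point Holonomies}\label{a:mean}

For $b,b',w\in\g$ and $g\in G$ we have
\begin{gather}
 \exp(b+\Ad_gw)=g\exp(\Ad_g^{-1}b+w)\,g^{-1},\label{conj}\\
 \|\exp(b+w)-\exp(b'+w)\|\le\|b-b'\| .\label{lip}
\end{gather}
The estimate follows from Duhamel's formula and unitarity. It is
uniform in $w$.

\begin{lemma}\label{l:shift}
Let $\mathfrak B$ be a unital $C^*$-algebra of bounded functions on a
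set. Let $w$ be a $\g$-valued function such that $\exp(b+w)$ has
entries in $\mathfrak B$ for every constant $b\in\g$. Then
$\exp(b+\Ad_gw)$ has entries in $\mathfrak B$ for all $\g$-valued
functions $b$ and $G$-valued functions $g$ with entries in
$\mathfrak B$.
\end{lemma}
\begin{proof}
By Eq.~(\ref{conj}) we may assume $g=1$. Cover the closure of the
range of $b$ by finitely many balls of radius $\varepsilon$ with
centers $b_j$, and let $\chi_j$ be a subordinate partition of unity.
The function $\sum_j\chi_j(b)\exp(b_j+w)$ has entries in
$\mathfrak B$. By Eq.~(\ref{lip}) it differs from $\exp(b+w)$ by at
most $\varepsilon$.
\end{proof}

\begin{lemma}\label{l:mean}
The limit (\ref{m}) exists and defines a state on $\A_\lambda$. It is
invariant under all gauge transformations $N\to Z$, under analytic
diffeomorphisms of $N$, and under every automorphism of $\A_\lambda$
induced by a transformation of $h$ that preserves $\mu_{AL}$. It is
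also invariant under the translations
$\phi_x\mapsto\phi_x+v_x(h)$, where each $v_x$ is a continuous
$V$-valued function of finitely many holonomies.
\end{lemma}
\begin{proof}
We may assume $V\neq0$. For each $t$ the integral in Eq.~(\ref{m}) is
a state, so it suffices to treat a polynomial $f$ in the generators.
Such an $f$ depends on $\phi$ at $n$ points, that is, on a vector in
$V^n$. Fix $h$ and a unit vector $\phi\in V^n$.

By Rellich's theorem, the eigenvalues and eigenprojections of a
Hermitian matrix $M+\varepsilon M'$ can be chosen analytic in the real
parameter $\varepsilon$ (Ref.~\cite{Kato}, Chapter~II, Theorem~6.1).
We apply this to $-i(\phi_x(X)+\varepsilon b)$ with
$\varepsilon=1/\ell$ and obtain
\[
 \exp(b+\ell\phi_x(X))=\sum_je^{i(\alpha_j\ell+\beta_j)}\,\Pi_j+O(1/\ell)
 \qquad(\ell\to\infty),
\]
with real constants $\alpha_j$, $\beta_j$ and constant projections
$\Pi_j$. Hence $f(h,\ell\phi)$ is a finite sum of terms
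$a_je^{i\alpha'_j\ell}$ with real $\alpha_j'$, plus a bounded
remainder that tends to zero.

The radial part of the Gaussian measure has an integrable density
$\chi(\ell)$. By the Riemann--Lebesgue lemma and dominated
convergence,
\[
 \lim_{t\to\infty}\int_0^\infty\md\ell\,\chi(\ell)\,f(h,t\ell\phi)
 =\sum_{j:\,\alpha'_j=0}a_j .
\]
Since $f$ is bounded, dominated convergence also applies to the
remaining integrals over $h$ and over the unit sphere. This proves
that the limit exists.

The first three invariances hold for each finite $t$. For the last
one, translation by a bounded vector changes the Gaussian measure of
width $t$ on $V^n$ by $O(1/t)$ in total variation. The bound is
uniform in $h$, so the change disappears in the limit.
\end{proof}

The Higgs field survives the limit. Suppose that $\phi(X)\neq0$ for
some $\phi\in V$. The proof shows that $m(\exp\phi_x(X))$ is the
Gaussian average of the projection onto the kernel of $\phi(X)$. This
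average is a positive matrix with trace less than $d$, so it is not
unitary. The point holonomy is therefore not a constant in
${\cal H}_\lambda$.

\end{document}
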